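# When Can the Value of a Quantum Automaton Be Approximated?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The value of a quantum finite automaton is the supremum of its acceptance probabilities over all words. It is computable for measure-once automata, and it cannot be approximated for automata with arbitrary quantum channels, since these include probabilistic automata. We settle the question for the standard models in between, which perform intermediate measurements but cannot reset their memory. For the measure-many automata of Kondacs and Watrous we show that, for every $\varepsilon>0$, no algorithm distinguishes value $1$ from value at most $\varepsilon$, even with two letters and a fixed number of states. We then consider Latvian and unital automata with $n$ states. Their value can be approximated within a factor $n$ in polynomial time, and we prove that no algorithm achieves a factor $n-C$, for an absolute constant $C$. Both lower bounds rest on a simulation of postselection in which the input word itself restores the memory. The simulation also shows that approximate reachability is undecidable for products of two Euclidean contractions.

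## 1. Introduction

A quantum finite automaton reads a word using a quantum memory of fixed dimension, and accepts it with some probability. There are several models, which differ in the operations that a letter may perform. In a *measure-once* automaton [1], letters act by unitary matrices and the memory is observed at the end. In a *measure-many* automaton [2], each unitary is followed by a measurement that tells the machine to accept, reject or continue. In a *Latvian* automaton [3], letters act by unitaries and by measurements whose outcomes are ignored. Latvian automata are a special case of *unital* (or bistochastic) automata [4], whose letters act by channels that fix the identity matrix. The most general model allows arbitrary channels. We refer to [5] for a survey.

Our subject is the *value* of an automaton $\mathcal A$,
$$\operatorname{val}(\mathcal A)=\sup_{w}\,[\![\mathcal A]\!](w),$$
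where $[\![\mathcal A]\!](w)$ is the probability of accepting $w$. If the letters are viewed as noisy gates, the value is the best probability with which a sequence of gates can reach a target. A very weak form of computing it is the *$\varepsilon$-gap problem*, which asks to tell apart two situations:

1. $\operatorname{val}(\mathcal A)=1$;
2. $\operatorname{val}(\mathcal A)\le\varepsilon$.

The two ends of the hierarchy are understood. For measure-once automata, Blondel, Jeandel, Koiran and Portier [6] proved that one can decide whether the value exceeds a given threshold. Derksen, Jeandel and Koiran [7] showed how to compute the closure of the transition group, and hence the value itself. For probabilistic automata, Condon and Lipton [8] proved that the value cannot be approximated, and automata with arbitrary channels inherit this result [5, Section 4.5.2].

For the intermediate models, the results we know of concern exact thresholds. Jeandel [9] proved that the threshold problems are undecidable for measure-many automata (see also [6]). Yakaryılmaz and Say [10] showed that these automata simulate probabilistic ones with unbounded error. Exact threshold or membership problems are also undecidable for doubly stochastic matrices [11] and for quantum channels of small dimension [12, 13]. Such results do not rule out approximation, since the margin by which a word beats the threshold may vanish with its length. To our knowledge, the gap problem has remained open for measure-many, Latvian and unital automata.

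The classical way to turn a small margin into a constant gap goes back to Freivalds [14] and is used in [8]. One runs a test that rarely gives a verdict, and resets the machine whenever it gives none. For quantum automata, restarting in this way amounts to postselection [15]. The intermediate models have no reset operation. We show that they do not need one, and obtain the following results.

**Measure-many automata.** For this model no non-trivial approximation is possible.

**Theorem 1.** *For every rational $\varepsilon\in(0,1)$, the $\varepsilon$-gap problem is undecidable for measure-many automata. This holds for automata with two letters, $1261$ states and rational amplitudes that accept only on the end-marker.*

Thus the value cannot be approximated within any constant factor, nor with any additive error below $\frac12$. The theorem applies equally to the models that contain measure-many automata, such as those of Nayak [16]. We also determine which values occur. A real $\xi$ is *left-c.e.* if the set of rationals below $\xi$ is computably enumerable.

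**Theorem 2.** *The values of measure-many automata with rational amplitudes are exactly the left-c.e. reals in $[0,1]$.*

In particular, a single automaton can have an uncomputable value. By contrast, it follows from [6] that rational measure-once automata have algebraic values.

**Unital and Latvian automata.** Here the best approximation ratio depends on the number of states, and we find it up to an additive constant.

**Theorem 3.** *The value of a unital automaton with $n$ states can be approximated within a factor $n$ in polynomial time.*

**Theorem 4.** *For every $n\ge1260$, no algorithm approximates the value of Latvian automata with two letters and $n$ states within a factor $n-253$.*

Theorem 3 is a short consequence of the structure of the fixed points of a unital channel [17] and of the Pimsner–Popa inequality [18]. Theorem 4 says that unlimited running time improves on it by at most a constant.

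**Products of contractions.** The lower bounds come from a statement about matrices. A *contraction* is a matrix of spectral norm at most $1$.

**Theorem 5.** *In dimension $252$ there are a permutation matrix $A_0$ and standard basis vectors $\mathbf s,\mathbf t$ with the following property. For every rational $\varepsilon\in(0,1)$, no algorithm, given a rational contraction $A_1$, distinguishes whether the distance from $\mathbf t$ to the orbit of $\mathbf s$ under products of $A_0$ and $A_1$ is $0$ or at least $1-\varepsilon$.*

So the Euclidean closure of a finitely generated semigroup of contractions cannot be computed even approximately, although its Zariski closure can be computed exactly [19].

The idea behind the lower bounds is the following. As long as a measure-many automaton has not halted, its state is a vector determined by the input read so far. The input can therefore spell out a rotation, tailored to this vector, that returns the amplitude left over from a step of the test to the starting position. Real rotation angles do this without loss, and Kronecker's theorem rounds them to powers of one rational matrix. An input that spells out a wrong rotation loses amplitude but cannot bias the test.

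**Organisation of the paper.** Section 2 defines the models and collects classical facts, and Section 3 states the problems. Section 4 proves Theorem 3. Section 5 contains the simulation of postselection. We derive Theorems 1, 2 and 5 from it in Section 6, and Theorem 4 in Section 7.

## 2. Preliminaries

**Notation.** Vectors are columns and are set in bold, with $\mathbf e_1,\mathbf e_2,\dots$ the standard basis. We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix. For Hermitian matrices, $X\preceq Y$ means that $Y-X$ is positive semidefinite. Given maps $A_a$ indexed by letters and a word $w=a_1\cdots a_m$, we put $A_w=A_{a_m}\cdots A_{a_1}$.

### 2.1. Quantum automata

A *measure-many automaton* $\mathcal A$ with $n$ states over an alphabet $\Sigma$ consists of:

- a partition of $\{1,\dots,n\}$ into non-halting, accepting and rejecting states, with coordinate projections $P_{\rm non},P_{\rm acc},P_{\rm rej}$;
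- the basis vector $\mathbf s$ of a non-halting initial state;
- a unitary $n\times n$ matrix $U_a$ for each $a\in\Sigma\cup\{\dashv\}$, where $\dashv$ is the end-marker.

For $w\in\Sigma^*$ write $w{\dashv}=a_1\cdots a_m$, and let $\mathbf z_0=\mathbf s$ and $\mathbf z_i=P_{\rm non}U_{a_i}\mathbf z_{i-1}$. Then
$$[\![\mathcal A]\!](w)=\sum_{i=1}^m\|P_{\rm acc}U_{a_i}\mathbf z_{i-1}\|^2 .$$

A *unital channel* is a map on $n\times n$ matrices of the form
$$\Phi(X)=\sum_jK_jXK_j^*,\qquad\text{where}\quad\sum_jK_j^*K_j=\sum_jK_jK_j^*=I .$$
The $K_j$ are its *Kraus operators*. Such a map preserves the order $\preceq$ and fixes $I$. A *unital automaton* with $n$ states has a unital channel $\Phi_a$ for each $a\in\Sigma$, an initial basis vector $\mathbf s$, and a coordinate projection $P$ onto the accepting states. With $\rho=\mathbf s\mathbf s^*$, it accepts $w$ with probability
$$[\![\mathcal A]\!](w)=\operatorname{tr}\big(P\,\Phi_w(\rho)\big).$$
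These are the measure-once bistochastic automata of [4]. Following [5], the automaton is *Latvian* if each $\Phi_a$ is given as a finite composition of *unitary steps* $X\mapsto UXU^*$ and *measurements* $X\mapsto\sum_jP_jXP_j$, where the $P_j$ are orthogonal projections with sum $I$.

Automata given to algorithms have entries in $\mathbb Q(i)$, and a general channel is given by its matrix as a linear map. All the automata that we construct have entries in $\mathbb Q$.

### 2.2. Classical results

**Rational dilations.** Embedding a matrix of small norm as a block of a unitary is a standard device (see, e.g., [10]). The next lemma keeps all entries rational.

**Lemma 6.** *The following constructions are effective.*

1. *Every positive semidefinite $Q\in\mathbb Q^{m\times m}$ equals $B^\top B$ for some $B\in\mathbb Q^{4m\times m}$.*
2. *Every rational matrix with orthonormal columns can be completed to a rational orthogonal matrix.*
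3. *Every contraction $A\in\mathbb Q^{D\times D}$ is the top-left block of a rational orthogonal matrix of size $5D$.*

*Proof.* (1) Completing squares writes the quadratic form of $Q$ as $\sum_{i=1}^mc_i\ell_i^2$, with rational $c_i\ge0$ and rational linear forms $\ell_i$. By Lagrange's theorem each $c_i$ is a sum of four rational squares.

(2) Let $\mathbf v_1,\mathbf v_2,\dots$ be the columns. Suppose that $H$ is rational and orthogonal, with $H\mathbf e_i=\mathbf v_i$ for $i<j$. If $H\mathbf e_j\neq\mathbf v_j$, the reflection in the hyperplane orthogonal to $H\mathbf e_j-\mathbf v_j$ is rational, sends $H\mathbf e_j$ to $\mathbf v_j$, and fixes $\mathbf v_1,\dots,\mathbf v_{j-1}$. Compose it with $H$ and continue.

(3) Write $I-A^\top A=C^\top C$ by (1), and apply (2) to $A$ stacked on top of $C$. ∎

**An irrational rotation.** Let
$$R=\frac15\begin{pmatrix}3&-4\\4&3\end{pmatrix}.$$
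Its eigenvalue $(3+4i)/5$ is not an algebraic integer, hence not a root of unity. Kronecker's density theorem gives the following.

**Lemma 7.** *Every rotation of $\mathbb R^2$ is a limit of non-negative powers of $R$.*

## 3. Decision problems

We consider the following problems for a class of automata.

- *$\varepsilon$-gap problem:* given $\mathcal A$ such that $\operatorname{val}(\mathcal A)=1$ or $\operatorname{val}(\mathcal A)\le\varepsilon$, decide which holds.
- *Approximation within a factor $\kappa$:* given $\mathcal A$, output a rational $z$ with $z\le\operatorname{val}(\mathcal A)\le\kappa z$.
- *Isolation problems:* given $\mathcal A$, decide whether $\frac12$ is isolated, or whether some $\lambda\in[0,1]$ is isolated. Here $\lambda$ is *isolated* if it lies outside the closure of the set of acceptance probabilities.

Our reductions start from Post's correspondence problem. An *instance* consists of seven pairs $(\alpha_i,\beta_i)$ of words over $\{1,2\}$. We call it *solvable* if
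$$\alpha_1\alpha_{i_1}\cdots\alpha_{i_l}=\beta_1\beta_{i_1}\cdots\beta_{i_l}$$
for some $l\ge0$ and some indices $i_1,\dots,i_l$.

**Proposition 8** (Matiyasevich and Sénizergues [20]). *It is undecidable whether an instance is solvable.*

The usual statement does not prescribe the first pair. It reduces to the one above by trying each of the seven pairs as the first.

## 4. Approximability of the value for unital automata

In this section we prove Theorem 3. Fix a unital automaton $\mathcal A$ with $n$ states, and let
$$\Phi=\frac1{|\Sigma|}\sum_{a\in\Sigma}\Phi_a .$$
Regard the Hermitian $n\times n$ matrices as a real Euclidean space with inner product $\operatorname{tr}(XY)$. Let $\mathcal N$ be the subspace fixed by $\Phi$, and let $E$ be the orthogonal projection onto $\mathcal N$. The algorithm outputs
$$z=\operatorname{tr}\big(P\,E(\rho)\big).$$
Since $\mathcal N$ is the kernel of a rational linear map, $z$ is computable in polynomial time.

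Correctness follows from two lemmas. They are versions of known facts, from [17] and [18] respectively, and we include their short proofs.

**Lemma 9.** *We have $E=\lim_{m\to\infty}\frac1m\sum_{i<m}\Phi^i$, and $E\Phi_a=E$ for all $a\in\Sigma$. Every real polynomial in an element of $\mathcal N$ lies in $\mathcal N$.*

**Lemma 10.** *If $X\succeq0$ then $X\preceq nE(X)$.*

We first deduce the theorem.

*Proof of Theorem 3.* The number $\operatorname{tr}(P\Phi^i(\rho))$ is the average acceptance probability of the words of length $i$. Hence $z\le\operatorname{val}(\mathcal A)$ by Lemma 9. For every word $w$, the two lemmas give
$$\Phi_w(\rho)\preceq nE(\Phi_w(\rho))=nE(\rho),$$
so $[\![\mathcal A]\!](w)\le nz$. ∎

This proof uses only $\rho\succeq0$ and $P\succeq0$. It therefore also covers automata with end-markers, whose action can be absorbed into $\rho$ and $P$.

*Proof of Lemma 9.* As Kraus operators $K_j$ of $\Phi$, take those of all the $\Phi_a$ divided by $\sqrt{|\Sigma|}$. Let $\|\cdot\|_F$ be the Frobenius norm. For Hermitian $X$ and $Y$, expanding the squares gives
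$$\sum_j\|YK_j-K_jX\|_F^2=\|X\|_F^2+\|Y\|_F^2-2\operatorname{tr}\big(Y\Phi(X)\big).$$
Taking $Y=\Phi(X)$ shows that $\|\Phi(X)\|_F\le\|X\|_F$. The formula for $E$ is then von Neumann's mean ergodic theorem.

Taking $Y=X\in\mathcal N$ shows that $X$ commutes with every $K_j$. Conversely, a matrix that commutes with every $K_j$ is fixed by $\Phi$. This proves the claim on polynomials. It also gives $\operatorname{tr}(Y\Phi_a(X))=\operatorname{tr}(YX)$ for all $Y\in\mathcal N$, which means that $E\Phi_a=E$. ∎

*Proof of Lemma 10.* By linearity we may assume that $X=\mathbf v\mathbf v^*$. By Lemma 9, $Z=E(X)$ is positive semidefinite. The projection $Q$ onto its kernel and its pseudo-inverse $Z^+$ are real polynomials in $Z$, so they lie in $\mathcal N$. Hence
$$\mathbf v^*Q\mathbf v=\operatorname{tr}(QZ)=0,\qquad \mathbf v^*Z^+\mathbf v=\operatorname{tr}(Z^+Z)\le n .$$
The first equation gives $\mathbf v=Z^{1/2}(Z^+)^{1/2}\mathbf v$. By Cauchy–Schwarz, every vector $\mathbf h$ satisfies
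$$|\mathbf h^*\mathbf v|^2\le(\mathbf h^*Z\mathbf h)(\mathbf v^*Z^+\mathbf v)\le n\,\mathbf h^*Z\mathbf h .\qquad∎$$

## 5. Simulating postselection by contractions

### 5.1. Translating ratios into values

A *contraction system* $\mathcal S$ of dimension $D$ consists of a contraction $A_b\in\mathbb Q^{D\times D}$ for each letter $b$ of a finite alphabet, and two standard basis vectors $\mathbf s,\mathbf t$. We put
$$[\![\mathcal S]\!](v)=(\mathbf t^\top A_v\mathbf s)^2,\qquad\operatorname{val}(\mathcal S)=\sup_v\,[\![\mathcal S]\!](v).$$
We write $O(\mathcal S)$ for the Euclidean closure of the orbit $\{A_v\mathbf s\}_v$.

A *test* of dimension $d$ over an alphabet $\Gamma$ consists of arbitrary matrices $M_a\in\mathbb Q^{d\times d}$, for $a\in\Gamma$, and vectors $\mathbf u,\mathbf f,\mathbf g\in\mathbb Q^d$. It gives each $w\in\Gamma^*$ an accepting and a rejecting amplitude,
$$F(w)=\mathbf f^\top M_w\mathbf u,\qquad G(w)=\mathbf g^\top M_w\mathbf u .$$
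Its *ratio* is the best probability of acceptance conditioned on a verdict:
$$\gamma=\sup_{w\in\Gamma^*}\frac{F(w)^2}{F(w)^2+G(w)^2},\qquad\text{with }0/0=0 .$$

**Proposition 11.** *From a test with $m$ letters, dimension $d$ and ratio $\gamma$, one can compute a contraction system $\mathcal S$ over $\{0,1\}$ of dimension $(m+5)(5d+6)$, and a standard basis vector $\mathbf t'\ne\mathbf t$, such that:*

1. *$[\![\mathcal S]\!](v)\le\gamma$ for all words $v$;*
2. *if $\gamma>0$, then $\sqrt\gamma\,(\cos\theta\,\mathbf t+\sin\theta\,\mathbf t')\in O(\mathcal S)$ for all $\theta\in\mathbb R$.*

*In particular, $\operatorname{val}(\mathcal S)=\gamma$. Moreover, $A_0$ is a permutation matrix, and $A_0,\mathbf s,\mathbf t$ depend only on $m$ and $d$.*

Before the proof, we show the mechanism on a small case.

*Example 1.* Consider the contraction $A(r_1,r_2,x)=(r_1,\frac45x,\frac35x)$ and the initial vector $(0,0,1)$. Iterating $A$ multiplies $x$ by $\frac35$ at each step, and the whole vector tends to zero.

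However, $A$ preserves the norm of any vector with $r_2=0$. If we rotate $(r_1,r_2)$ onto the first axis after each step, then after $j$ steps we reach the unit vector
$$\Big(\sqrt{1-(9/25)^j},\;0,\;(3/5)^j\Big).$$
The coordinate $x$ evolves exactly as before, but the amplitude that it sheds is collected in $r_1$ and can be used again. The angles change from step to step, and each can be approximated by a power of $R$.

### 5.2. Construction of the system

Multiplying all of $M_a,\mathbf u,\mathbf f,\mathbf g$ by a rational $c>0$ multiplies both $F(w)$ and $G(w)$ by $c^{|w|+2}$, and so preserves $\gamma$. We may thus assume that they all have norm at most $\frac12$.

We first build a system $\mathcal S'$ with $m+5$ letters in dimension $5d+6$. Let $k=4(d+1)$. A vector is written
$$\mathbf z=(\mathbf r,\mathbf x,\mathbf y)\in\mathbb R^k\times\mathbb R^d\times\mathbb R^2 .$$
The part $\mathbf r$ is a reservoir of amplitude, $\mathbf x$ runs the test, and $\mathbf y$ collects accepted amplitude. We take
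$$\mathbf s=(\mathbf e_1,\mathbf 0,\mathbf 0),\qquad\mathbf t=(\mathbf 0,\mathbf 0,\mathbf e_1),\qquad\mathbf t'=(\mathbf 0,\mathbf 0,\mathbf e_2).$$

**Working letters.** These are the letters of $\Gamma$ and two new letters $\mathsf{in}$ and $\mathsf{out}$. To each working letter $b$ we attach three linear functions of $(r_1,\mathbf x)$.

| $b$ | new test vector $X_b$ | accepted amplitude $Y_b$ | discarded amplitude $L_b$ |
|---|---|---|---|
| $\mathsf{in}$ | $r_1\mathbf u$ | $0$ | $0$ |
| $a\in\Gamma$ | $M_a\mathbf x$ | $0$ | $0$ |
| $\mathsf{out}$ | $\mathbf 0$ | $\mathbf f^\top\mathbf x$ | $\mathbf g^\top\mathbf x$ |

By the bound on the norms,
$$q_b(r_1,\mathbf x)=r_1^2+\|\mathbf x\|^2-\|X_b\|^2-Y_b^2-L_b^2$$
is a positive semidefinite rational quadratic form in $d+1$ variables. Lemma 6(1) provides a rational linear map $B_b:\mathbb R^{d+1}\to\mathbb R^k$ with $\|B_b(r_1,\mathbf x)\|^2=q_b(r_1,\mathbf x)$. Define
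$$A_b(\mathbf r,\mathbf x,\mathbf y)=\big(B_b(r_1,\mathbf x),\;X_b,\;(y_1,Y_b)\big).$$
Then
$$\|A_b\mathbf z\|^2=r_1^2+\|\mathbf x\|^2+y_1^2-L_b^2\;\le\;\|\mathbf z\|^2-L_b^2, \tag{1}$$
so $A_b$ is a contraction. Call $\mathbf z$ *aligned* if $r_2=\dots=r_k=0$ and $y_2=0$. For aligned vectors, (1) holds with equality.

**Turning letters.** There are three of these. The first applies $R$ to $(r_1,r_2)$. The second permutes $r_2,\dots,r_k$ cyclically. The third applies $R$ to $\mathbf y$. Each leaves the other coordinates unchanged, so its matrix is orthogonal.

### 5.3. Proof of Proposition 11

We need three lemmas about $\mathcal S'$. The first bounds what any word can achieve.

**Lemma 12.** *Every vector $\mathbf z=(\mathbf r,\mathbf x,\mathbf y)$ in the orbit of $\mathbf s$ satisfies $\|\mathbf y\|^2\le\gamma$.*

*Proof.* By induction on the input, $\mathbf x$ is always a real multiple, possibly zero, of some $M_w\mathbf u$ with $w\in\Gamma^*$. Indeed, turning letters do not change $\mathbf x$, and each row of the table preserves this property.

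By the definition of $\gamma$ we have $(1-\gamma)F(w)^2\le\gamma\,G(w)^2$ for all $w$. Hence, whenever a working letter $b$ is applied to a vector of the orbit,
$$(1-\gamma)Y_b^2\le\gamma L_b^2. \tag{2}$$

We claim that every vector of the orbit satisfies
$$(1-\gamma)\|\mathbf y\|^2+\gamma\|\mathbf z\|^2\le\gamma. \tag{3}$$
This holds for $\mathbf s$. Turning letters change neither norm. A working letter increases $\|\mathbf y\|^2$ by at most $Y_b^2$ and, by (1), decreases $\|\mathbf z\|^2$ by at least $L_b^2$. By (2), it does not increase the left side of (3). This proves the claim, and the lemma follows because $\|\mathbf y\|\le\|\mathbf z\|$. ∎

For the lower bound we work in the closure $O=O(\mathcal S')$, where real rotation angles are available. By continuity, every $A_b$ maps $O$ into itself.

**Lemma 13.** *If $(\mathbf r,\mathbf x,\mathbf y)\in O$ and $\|\mathbf y'\|=\|\mathbf y\|$, then $(\|\mathbf r\|\mathbf e_1,\mathbf x,\mathbf y')\in O$.*

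*Proof.* The set $O$ is closed and invariant under the turning letters. By Lemma 7 it is invariant under every rotation of $(r_1,r_2)$ and every rotation of $\mathbf y$. Rotate $\mathbf y$ to $\mathbf y'$. Then repeat the following $k-1$ times: rotate $(r_1,r_2)$ to $\big(\sqrt{r_1^2+r_2^2},\,0\big)$, and apply the cyclic permutation. Each of the original coordinates $r_2,\dots,r_k$ passes through the second position and is merged into the first. ∎

The last lemma describes one run of the test.

**Lemma 14.** *Let $w\in\Gamma^*$, and write $F=F(w)$ and $G=G(w)$. If $(p\,\mathbf e_1,\mathbf 0,\tau\mathbf e_1)\in O$ with $p,\tau\ge0$, then $(p'\mathbf e_1,\mathbf 0,\tau'\mathbf e_1)\in O$, where $p',\tau'\ge0$ and*
$$p'^2=(1-F^2-G^2)\,p^2,\qquad\tau'^2=\tau^2+F^2p^2 .$$

*Proof.* Apply the letters of $\mathsf{in}\cdot w\cdot\mathsf{out}$ one at a time. After each letter, use Lemma 13 to replace the current vector $(\mathbf r,\mathbf x,\mathbf y)$ by $(\|\mathbf r\|\mathbf e_1,\mathbf x,\|\mathbf y\|\mathbf e_1)$. All vectors obtained lie in $O$. Every working letter $b$ is applied to an aligned vector, so it decreases the squared norm by exactly $L_b^2$.

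After $\mathsf{in}\cdot w$ we have $\mathbf x=pM_w\mathbf u$ and $\mathbf y=\tau\mathbf e_1$, and the squared norm is still $p^2+\tau^2$. The letter $\mathsf{out}$ then gives $\mathbf x=\mathbf 0$ and $\mathbf y=(\tau,pF)$, with squared norm $p^2+\tau^2-p^2G^2$. Subtracting $\|\mathbf y\|^2$ gives $\|\mathbf r\|^2=(1-F^2-G^2)p^2$. ∎

*Proof of Proposition 11.* We first verify (1) and (2) of the proposition for $\mathcal S'$. Item (1) follows from Lemma 12.

For item (2), take any $w$ with $F(w)\ne0$, and put $\eta=F(w)^2+G(w)^2$. By the bound on the norms, $0<\eta<1$. Starting from $\mathbf s$ and applying Lemma 14 $j$ times, we find $(p_j\mathbf e_1,\mathbf 0,\tau_j\mathbf e_1)\in O$ with
$$p_j^2=(1-\eta)^j,\qquad\tau_j^2=\frac{F(w)^2}{\eta}\big(1-(1-\eta)^j\big).$$
Letting $j\to\infty$ gives $\sqrt{F(w)^2/\eta}\;\mathbf t\in O$. If $\gamma>0$, taking the supremum over $w$ gives $\sqrt\gamma\,\mathbf t\in O$. Lemma 13 then gives the whole circle.

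It remains to pass to two letters, for which we use a construction of Blondel and Tsitsiklis [21], also used in [6]. Let $b_0,\dots,b_{h-1}$ be the letters of $\mathcal S'$, where $h=m+5$. The space of $\mathcal S$ consists of $h$ blocks of dimension $5d+6$. The matrix $A_0$ moves block $j$ to block $j+1\bmod h$, and
$$A_1=\operatorname{diag}(A_{b_0},\dots,A_{b_{h-1}}).$$
The vectors $\mathbf s,\mathbf t,\mathbf t'$ are placed in block $0$.

Every vector in the orbit of $\mathcal S$ is supported in a single block, where it equals a vector in the orbit of $\mathcal S'$. This gives item (1). Conversely, the word $0^j10^{h-j}$ acts on block $0$ as $A_{b_j}$. So $O(\mathcal S)$ contains a copy of $O(\mathcal S')$ in block $0$, which gives item (2). ∎

## 6. Undecidability: the case of measure-many automata

### 6.1. Reduction from Post's correspondence problem

**Proposition 15.** *From an instance and a rational $\varepsilon\in(0,1)$, one can compute a contraction system $\mathcal S$ over $\{0,1\}$ of dimension $252$ such that:*

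1. *if the instance is solvable, then $O(\mathcal S)$ contains the unit vector $\cos\theta\,\mathbf t+\sin\theta\,\mathbf t'$ for every $\theta$;*
2. *otherwise, $\operatorname{val}(\mathcal S)\le\varepsilon$.*

*The permutation matrix $A_0$ and the vectors $\mathbf s,\mathbf t$ depend neither on the instance nor on $\varepsilon$.*

*Proof.* We use Paterson's encoding [22]. For $\alpha\in\{1,2\}^*$ let $\langle\alpha\rangle$ be the integer that $\alpha$ represents in base $3$. This map is injective, and $\langle\alpha\beta\rangle=3^{|\beta|}\langle\alpha\rangle+\langle\beta\rangle$. Choose an integer $K$ with $1/(1+K^2)\le\varepsilon$, and define a test over $\{1,\dots,7\}$ by
$$M_i=\begin{pmatrix}1&0&0\\ \langle\alpha_i\rangle&3^{|\alpha_i|}&0\\ \langle\beta_i\rangle&0&3^{|\beta_i|}\end{pmatrix},\quad
\mathbf u=\begin{pmatrix}1\\ \langle\alpha_1\rangle\\ \langle\beta_1\rangle\end{pmatrix},\quad
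\mathbf f=\begin{pmatrix}1\\0\\0\end{pmatrix},\quad
\mathbf g=\begin{pmatrix}0\\K\\-K\end{pmatrix}.$$
For $w=i_1\cdots i_l$ we have $F(w)=1$ and
$$G(w)=K\big(\langle\alpha_1\alpha_{i_1}\cdots\alpha_{i_l}\rangle-\langle\beta_1\beta_{i_1}\cdots\beta_{i_l}\rangle\big).$$
If the instance is solvable then $G(w)=0$ for some $w$, so $\gamma=1$. Otherwise $G(w)^2\ge K^2$ for all $w$, so $\gamma\le\varepsilon$. Apply Proposition 11 with $m=7$ and $d=3$. The dimension is $12\cdot21=252$. ∎

*Proof of Theorem 5.* Apply Proposition 15 with $\varepsilon^2$ in place of $\varepsilon$. If the instance is solvable, then $\mathbf t\in O(\mathcal S)$. Otherwise every $\mathbf z$ in the orbit satisfies $\|\mathbf t-\mathbf z\|\ge1-|\mathbf t^\top\mathbf z|\ge1-\varepsilon$. We conclude by Proposition 8. ∎

### 6.2. From contractions to automata

**Lemma 16.** *From a contraction system $\mathcal S$ of dimension $D$, one can compute a rational measure-many automaton $\mathcal A$ with $5D+1$ states that accepts only on the end-marker and satisfies $[\![\mathcal A]\!]=[\![\mathcal S]\!]$.*

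*Proof.* Take $D$ non-halting states, $4D$ rejecting states and one accepting state, with initial vector $\mathbf s$. For a letter $b$, let $U_b$ be the dilation of $A_b$ from Lemma 6(3), extended by the identity on the accepting state. Let $U_\dashv$ be a permutation matrix that exchanges $\mathbf t$ with the accepting state, and the other non-halting states with distinct rejecting states.

Nothing is accepted while a word $v$ is read, and the non-halting vector afterwards is $A_v\mathbf s$. The end-marker then accepts with probability $(\mathbf t^\top A_v\mathbf s)^2$. ∎

Theorem 1 follows from Propositions 8 and 15 and Lemma 16, since $5\cdot252+1=1261$.

*Proof of Theorem 2.* The acceptance probabilities of a rational automaton are computable rationals, so their supremum is left-c.e.

Conversely, the value $0$ clearly occurs, so let $\xi\in(0,1]$ be left-c.e. By Proposition 11 and Lemma 16, it suffices to find a test with ratio $\xi$. The set
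$$W=\Big\{(i,j)\in\mathbb N^2 : j\ge1,\ \frac{i^2}{i^2+j^2}<\xi\Big\}$$
is computably enumerable. By the Davis–Putnam–Robinson–Matiyasevich theorem [23], there is an integer polynomial $\pi$ such that $(i,j)\in W$ if and only if $\pi(i,j,\mathbf c)=0$ for some $\mathbf c\in\mathbb N^l$. Choose a positive integer $K$ with $1/(1+K^2)\le\xi$.

Take an alphabet of $l+2$ letters. For a word $w$ with letter counts $(i,j,\mathbf c)$, put
$$F(w)=i,\qquad G(w)=j+K\,i\,\pi(i,j,\mathbf c)^2 .$$
These functions come from a test. Indeed, consider the vector of all monomials in the counts of degree at most that of $G$. Incrementing one count acts on this vector by an integer matrix, and $F$ and $G$ are linear functions of it.

If $\pi(i,j,\mathbf c)\ne0$ then $G(w)\ge KF(w)\ge0$, so the quotient $F(w)^2/(F(w)^2+G(w)^2)$ is at most $\xi$. The remaining words give exactly the quotients $i^2/(i^2+j^2)$ with $(i,j)\in W$. Numbers of the form $i^2/(i^2+j^2)$ are dense in $[0,1]$, so the ratio of the test is $\xi$. ∎

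## 7. Undecidability: the case of Latvian automata

A unital automaton cannot halt, so amplitude discarded by a contraction stays in the memory and might later be accepted. We deal with this by spreading it thinly over many states, after which no unital channel can concentrate it again.

Let $\mathcal S$ be a contraction system of dimension $D\le n$, and identify $\mathbb R^D$ with the first $D$ coordinates of $\mathbb R^n$. Consider a unital automaton $\mathcal A$ with $n$ states, initial vector $\mathbf s$ and accepting projection $\mathbf t\mathbf t^\top$. We say that $\mathcal A$ *simulates $\mathcal S$ with error $\mu$* if, for every letter $b$ and every $\mathbf z\in\mathbb R^D$,
$$0\;\preceq\;\Phi_b(\mathbf z\mathbf z^\top)-(A_b\mathbf z)(A_b\mathbf z)^\top\;\preceq\;\mu\big(\|\mathbf z\|^2-\|A_b\mathbf z\|^2\big)I. \tag{4}$$

**Lemma 17.** *If $\mathcal A$ simulates $\mathcal S$ with error $\mu$, then for every word $v$,*
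$$0\le[\![\mathcal A]\!](v)-[\![\mathcal S]\!](v)\le\mu\big(1-\|A_v\mathbf s\|^2\big).$$

**Lemma 18.** *Given $\mathcal S$, an integer $n\ge5D$ and a rational $\mu>1/(n-D)$, one can compute a rational Latvian automaton with $n$ states that simulates $\mathcal S$ with error $\mu$.*

Let us see how the theorem follows.

*Proof of Theorem 4.* Let $D=252$ and $n\ge1260$. Choose rationals $\mu>1/(n-252)$ and $\varepsilon>0$ with $\mu+\varepsilon<1/(n-253)$. Given an instance, construct $\mathcal S$ by Proposition 15 and then $\mathcal A$ by Lemma 18.

If the instance is not solvable, Lemma 17 gives
$$\operatorname{val}(\mathcal A)\le\varepsilon+\mu<\frac1{n-253}.$$
If it is solvable, then for every $\theta$ there are words $v_j$ such that $A_{v_j}\mathbf s$ tends to the unit vector $\cos\theta\,\mathbf t+\sin\theta\,\mathbf t'$. By Lemma 17, $[\![\mathcal A]\!](v_j)\to\cos^2\theta$. So the acceptance probabilities are dense in $[0,1]$, and $\operatorname{val}(\mathcal A)=1$.

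An approximation within a factor $n-253$ is therefore at least $1/(n-253)$ exactly when the instance is solvable. By Proposition 8, no algorithm computes one. ∎

*Proof of Lemma 17.* Write $\mathbf z_v=A_v\mathbf s$ and $Z_v=\Phi_v(\mathbf s\mathbf s^\top)-\mathbf z_v\mathbf z_v^\top$. We show by induction on $v$ that
$$0\preceq Z_v\preceq\mu\big(1-\|\mathbf z_v\|^2\big)I .$$
For the empty word, $Z_v=0$. For the inductive step,
$$Z_{vb}=\Phi_b(Z_v)+\big(\Phi_b(\mathbf z_v\mathbf z_v^\top)-\mathbf z_{vb}\mathbf z_{vb}^\top\big).$$
Since $\Phi_b$ preserves $\preceq$ and fixes $I$, the first term lies between $0$ and $\mu(1-\|\mathbf z_v\|^2)I$. By (4), the second lies between $0$ and $\mu(\|\mathbf z_v\|^2-\|\mathbf z_{vb}\|^2)I$. Adding the bounds completes the induction. Finally, $[\![\mathcal A]\!](v)-[\![\mathcal S]\!](v)=\mathbf t^\top Z_v\mathbf t$. ∎

*Proof of Lemma 18.* Let $N=n-D\ge4$, and choose $l$ with $1/N+(1-4/N)^l\le\mu$. We use three ingredients:

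- the dilation $U_b$ of $A_b$ from Lemma 6(3), extended by the identity to size $n$;
- the measurement $\mathcal M$ given by the projection onto $\mathbb R^D$ and the $N$ projections onto the remaining coordinate axes;
- the orthogonal matrix $H=\operatorname{diag}\big(I_D,\;I_N-\frac2NJ\big)$, where $J$ is the $N\times N$ all-ones matrix.

The channel $\Phi_b$ applies $U_b$, then $\mathcal M$, and then $l$ rounds that each consist of $H$ followed by $\mathcal M$.

Fix $\mathbf z\in\mathbb R^D$ and let $\delta=\|\mathbf z\|^2-\|A_b\mathbf z\|^2$. After $U_b$ and $\mathcal M$, the matrix $\mathbf z\mathbf z^\top$ has become block diagonal. Its first block is $(A_b\mathbf z)(A_b\mathbf z)^\top$. Its second block is diagonal, with entries $c_1,\dots,c_N\ge0$ of sum $\delta$.

Each round preserves this shape and the first block, and replaces $c_i$ by
$$\Big(1-\frac2N\Big)^2c_i+\frac4{N^2}\sum_{j\ne i}c_j=\Big(1-\frac4N\Big)c_i+\frac{4\delta}{N^2}.$$
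It thus multiplies $c_i-\delta/N$ by $1-4/N$. After $l$ rounds we have $0\le c_i\le\mu\delta$ for all $i$, which is (4). ∎

*Remark 1 (One measurement per letter).* Latvian automata are sometimes required to use one unitary step and one measurement per letter. The $\varepsilon$-gap problem stays undecidable under this restriction, for every $\varepsilon\in(0,1)$.

To see this, write $I-A_b^\top A_b=C_b^\top C_b$ by Lemma 6(1), and fix a positive integer $h$. The map
$$\mathbf z\mapsto(A_b\mathbf z,\;C_b\mathbf z/h,\dots,C_b\mathbf z/h),$$
with $h^2$ copies of the last block, is a rational isometry. Complete it by Lemma 6(2), and follow it by the measurement given by the projections onto the $h^2+1$ blocks. Then (4) holds with $\mu=1/h^2$. For large $h$, Proposition 15 and Lemma 17 give the required gap.

**Corollary 19.** *Both isolation problems are undecidable for measure-many automata and for Latvian automata, with two letters and a fixed number of states.*

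*Proof.* Use the automata constructed for Theorem 1, with $\varepsilon=\frac14$, and those constructed for Theorem 4. If the instance is solvable, their acceptance probabilities are dense in $[0,1]$, so no point is isolated. Otherwise their value is at most $\frac14$, so $\frac12$ is isolated. ∎

## 8. Conclusion

Computability of the value does not extend from measure-once automata to the measure-many, Latvian or unital models. For measure-many automata no non-trivial approximation is possible. For Latvian and unital automata with $n$ states, the best ratio that any algorithm achieves is $n-O(1)$, and ratio $n$ takes only polynomial time.

We have not tried to minimise the constants, and the smallest dimension in which the gap problem becomes undecidable is open. Another question concerns contraction systems in which every letter is either an orthogonal matrix or an orthogonal projection. Our working letters combine a projection with a further linear map, and Lemma 12 relies on the input being unable to apply one without the other. We do not know whether the value can be approximated when the two are separate letters.
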